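\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\Res}{Res}

\title{\textbf{An Elementary Proof of the Degree Formula for Algebraic Theta Divisors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Agostini, \c{C}elik and Little for the degree of the theta divisor of a rational curve with unibranch singularities. We write the theta function as a $g\times g$ determinant, whose leading coefficient is given by a product of Vandermonde determinants. The proof needs neither tau functions nor degenerations, and it also applies to curves that are not Gorenstein.
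\end{abstract}

\section{Introduction}

Let $C$ be an integral complex projective curve of arithmetic genus $g$. Summing abelian integrals over $g-1$ smooth points of $C$ parametrizes a hypersurface in the generalized Jacobian, the theta divisor. If $C$ is smooth, its equation is Riemann's theta function. If $C$ is rational and each singularity has a single branch, then the integrals are rational functions, the Jacobian is $\CC^g$, and the equation is a polynomial, known as an \emph{algebraic theta function}.

In genus three these polynomials go back to Eiesland's work on translation surfaces, for which we refer to \cite{ACSS}. For the curves $y^n=x^s$ they were related to Schur polynomials in \cite{BEL}. The general case was taken up by Agostini, \c{C}elik and Little \cite{ACL}, who obtained from it rational solutions of the Kadomtsev-Petviashvili (KP) equation; Little \cite{Little} then applied their results to lump solutions. The main theorem of \cite{ACL} expresses the degree through the partitions $\lambda_P$ attached to the value semigroups of the singular points, which we recall in Section~\ref{sec:curves}. It is the Gorenstein case of the following statement.

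\begin{theorem}\label{thm:main}
Let $C$ be an integral projective rational curve of arithmetic genus $g\geq 1$ with only unibranch singularities. Its algebraic theta function $\theta$ satisfies
\[ \deg\theta \;=\; \sum_{P\in\operatorname{Sing}(C)}|\lambda_P| \;\leq\; \frac{g(g+1)}{2}. \]
Equality holds on the right precisely when $C$ has a single singular point and the semigroup of that point is $\langle 2,2g+1\rangle$.
\end{theorem}

The only earlier proof that we know is the one in \cite{ACL}. It first compares $\theta$ with a tau function on the Sato Grassmannian, which settles the case of monomial curves. It then argues by induction on the number of singularities, degenerating $C$ to a reducible curve and computing the limit of the theta divisors. Here we keep $C$ fixed and treat all singular points together. We write down a $g\times g$ matrix of polynomials, and we use the residue theorem and the continuity of the roots of a polynomial to show that it is singular exactly on the theta divisor. Counting orders of vanishing gives the leading monomial of its determinant. The same count for one minor shows that the determinant is reduced. This also proves the refinement \cite[Theorem 5.3]{ACL} on the leading term.

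Several ingredients have precedents. Determinantal equations for theta divisors are classical \cite[Chapter IV]{ACGH}, and so is the description of generalized Jacobians by local units and their logarithms \cite[Chapter V]{Serre}. The construction closest to ours is that of Inoue, Vanhaecke and Yamazaki \cite{IVY}, who describe the theta divisor of $y^2=x^{2g+1}$ by an explicit determinant. Our determinant is also a version of the Wronskian tau functions of Wilson's adelic Grassmannian \cite{Wilson93,Wilson98}, and our count is the one that gives the degree of a tau function in its first variable; compare \cite[Section 8]{SW}. To get the degree of $\theta$ from such a count, one must exclude extra components and multiplicities. For nodal curves, see \cite[Theorem 3.0.1]{Brannetti} for the first point, and \cite[Lemma 7.27]{APP} for the use of variables that occur linearly to handle the second. The theta functions of singular curves in \cite{BH} are built for a different purpose and are not the polynomials studied here.

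Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:det} we introduce the determinant and find its zero set, and in Section~\ref{sec:degree} we prove Theorem~\ref{thm:main} in a more precise form. Section~\ref{sec:further} explains how Schur polynomials and Wronskians appear as special cases.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Singular curves and gap sequences}\label{sec:curves}

Throughout, $C$ is as in Theorem~\ref{thm:main}, with singular points $P_1,\dots,P_h$, smooth locus $C_0$ and a base point $P_0\in C_0$. The basic facts on local rings and differentials recalled here are in \cite[Chapter IV]{Serre}. Choose a coordinate $t$ on the normalization $\PP^1$ with $P_0$ at $t=\infty$. Let $a_j\in\CC$ be the point over $P_j$, and put $s_j=t-a_j$.

The completed local ring of $C$ at $P_j$ is a subalgebra $R_j\subset\CC[\![s_j]\!]$ of finite codimension $\delta_j\geq1$, and $g=\delta_1+\dots+\delta_h$. We fix $N$ such that $s_j^N\CC[\![s_j]\!]\subset R_j$ for all $j$. For $\varphi\in\CC[\![s_j]\!]$ we have
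\begin{equation}\label{eq:exp}
\varphi\in R_j \iff e^{\varphi}\in R_j,
\end{equation}
because modulo $s_j^N$ each of these two series is a polynomial in the other.

The orders of the nonzero elements of $R_j$ form the \emph{value semigroup} of $P_j$. Its complement in $\mathbb{N}$ consists of the \emph{gaps} $1=w^j_1<\dots<w^j_{\delta_j}$. The partition $\lambda_{P_j}$ has the parts $w^j_i-(i-1)$, so its size is
\begin{equation}\label{eq:size}
d_j:=|\lambda_{P_j}|=(w^j_1+\dots+w^j_{\delta_j})-\big(0+1+\dots+(\delta_j-1)\big).
\end{equation}

\subsection{Canonical differentials}

Cancelling lowest order terms one at a time, we see that each $\varphi\in\CC[\![s_j]\!]$ is congruent modulo the subspace $R_j$ to a unique linear combination of the monomials $s_j^{w}$ with $w$ a gap, and that only gaps $w\geq\operatorname{ord}\varphi$ occur. For a fixed gap $w=w^j_i$, the coefficient of $s_j^{w}$ is a linear functional of $\varphi$. It equals $1$ on $s_j^w$, and it vanishes on constants and on series of order greater than $w$. Hence there are differentials
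\[ \omega^j_i=\Big(s_j^{-w^j_i-1}+\sum_{k=2}^{w^j_i}\gamma^j_{i,k}\,s_j^{-k}\Big)dt, \qquad \gamma^j_{i,k}\in\CC, \]
such that
\begin{equation}\label{eq:dual}
\varphi\equiv\sum_{i=1}^{\delta_j}\Res_{a_j}(\varphi\,\omega^j_i)\,s_j^{w^j_i} \pmod{R_j} \qquad\text{for all }\varphi\in\CC[\![s_j]\!].
\end{equation}
In particular, $\varphi\in R_j$ if and only if all these residues vanish.

The $g$-dimensional space $H^0(C,\omega_C)$ consists of the rational differentials $\omega$ that are regular on $C_0$ and satisfy $\Res_{a_j}(\varphi\,\omega)=0$ for all $j$ and all $\varphi\in R_j$. The only pole of $\omega^j_i$ is at $a_j$, and it has order $w^j_i+1$. So the $g$ differentials $\omega^j_i$ lie in this space and are a basis of it.

\subsection{The Abel map and the theta function}

The differential $\omega^j_i$ has no residues, so $F^j_i(t)=\int_\infty^t\omega^j_i$ is a rational function, with its only pole at $a_j$. There are thus no periods, and $\operatorname{Jac}(C)=\CC^g$. We denote the coordinates by $z^j_i$ and write $\zz^j=(z^j_1,\dots,z^j_{\delta_j})$ and $\zz=(\zz^1,\dots,\zz^h)$. The Abel map is $F=(F^j_i)\colon C_0\to\CC^g$, and the \emph{theta divisor} $\Theta$ is the Zariski closure of
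\[ W_{g-1}=\{F(q_1)+\dots+F(q_{g-1}) \mid q_1,\dots,q_{g-1}\in C_0\}. \]
It is irreducible because $C_0^{g-1}$ is. It is a hypersurface, as our proof will also show, and the \emph{theta function} $\theta$ is its irreducible equation, unique up to a scalar. Another base point or basis of differentials changes $\Theta$ by an affine transformation, which does not affect $\deg\theta$.

We will represent divisors by polynomials. Call $f\in\CC[t]$ \emph{admissible} if $f(a_j)\neq0$ for all $j$. For such an $f$, let $\alpha(f)=\sum_q F(q)$, where $q$ runs over the roots of $f$ with multiplicity. Then $\alpha(f_1f_2)=\alpha(f_1)+\alpha(f_2)$, and since $F(\infty)=0$ we have
\[ W_{g-1}=\{\alpha(f)\mid f \text{ admissible},\ \deg f<g\}. \]

\section{Theta divisors and determinants}\label{sec:det}

To a point $\zz\in\CC^g$ we attach the polynomials
\[ \xi_j=\sum_{i=1}^{\delta_j}z^j_i\,s_j^{w^j_i},\qquad j=1,\dots,h. \]
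In these terms, Abel's theorem takes the following form.

\begin{lemma}\label{lem:abel}
If $f$ is admissible, the coordinates of $\alpha(f)$ are
\begin{equation}\label{eq:log}
\alpha(f)^j_i=\Res_{a_j}(\log f\cdot\omega^j_i),
\end{equation}
for any branch of $\log f$ near $a_j$. Consequently, $\alpha(f)=\zz$ if and only if $e^{-\xi_j}f\in R_j$ for all $j$.
\end{lemma}

\begin{proof}
The differential $F^j_i\,df/f$ is regular at infinity, since $F^j_i(\infty)=0$. The residue theorem and integration by parts give
\[ \sum_{q}F^j_i(q)=-\Res_{a_j}(F^j_i\,d\log f)=\Res_{a_j}(\log f\cdot\omega^j_i). \]
By \eqref{eq:dual}, the equality $\alpha(f)=\zz$ therefore means that $\log f-\xi_j\in R_j$ for all $j$. Now apply \eqref{eq:exp}.
\end{proof}

The conditions $e^{-\xi_j}f\in R_j$ are $g$ linear equations on the $g$-dimensional space of polynomials of degree less than $g$. We write them in the basis
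\begin{equation}\label{eq:basis}
f^l_k=s_l^{\,k}\prod_{j\neq l}s_j^{\delta_j},\qquad 1\leq l\leq h,\quad 0\leq k<\delta_l.
\end{equation}
This is a basis because division by $\prod_j s_j^{\delta_j}$ turns it into the $g$ independent partial fractions $s_l^{k-\delta_l}$. Define
\[ M(\zz)=\Big(\Res_{a_j}\big(e^{-\xi_j}f^l_k\,\omega^j_i\big)\Big)_{(j,i),\,(l,k)},\qquad D(\zz)=\det M(\zz), \]
with the rows $(j,i)$ and the columns $(l,k)$ in lexicographic order. The entries of row $(j,i)$ are polynomials in $\zz^j$ alone. By \eqref{eq:dual}, $D(\zz)=0$ if and only if some nonzero polynomial $f$ of degree less than $g$ satisfies $e^{-\xi_j}f\in R_j$ for all $j$.

\begin{example}\label{ex:cusps}
Let $C$ have two ordinary cusps, and put $c=a_1-a_2$. Then $\omega^j_1=dt/s_j^2$, and the basis \eqref{eq:basis} is $s_2,s_1$. Writing $x=z^1_1$ and $y=z^2_1$, we find
\[ D=\det\begin{pmatrix}1-cx&1\\1&1+cy\end{pmatrix}=-c^2xy-cx+cy. \]
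This is indeed the equation of the curve $W_1$, which is parametrized by $x=-1/(t-a_1)$ and $y=-1/(t-a_2)$. $\triangle$
\end{example}

\begin{proposition}\label{prop:zeros}
The zero set of $D$ is $\Theta$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:abel} shows that $D$ vanishes on $W_{g-1}$, hence on $\Theta$. Conversely, let $D(\zz)=0$, and take $f\neq0$ of degree less than $g$ with $e^{-\xi_j}f\in R_j$ for all $j$. Write $f=bf_0$, where $f_0$ is admissible and $b$ is monic with all its roots among the $a_j$. We are going to move the roots of $b$ off the singular points.

By the Chinese remainder theorem, there is a monic nonconstant polynomial $p$ with $p\equiv e^{-\xi_j}f_0$ modulo $s_j^N$ for all $j$. It is admissible, and \eqref{eq:log} and \eqref{eq:dual} give $\alpha(p)=\alpha(f_0)-\zz$. Moreover $bp\equiv e^{-\xi_j}f$ modulo $s_j^N$, so $bp$ lies in every $R_j$. For small $\varepsilon\neq0$, the polynomial $bp+\varepsilon$ is admissible and still lies in every $R_j$. Hence $\alpha(bp+\varepsilon)=0$ by Lemma~\ref{lem:abel}.

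By the continuity of roots, we can factor $bp+\varepsilon=b_\varepsilon p_\varepsilon$ so that $\deg b_\varepsilon=\deg b$ and the roots of $p_\varepsilon$ tend to those of $p$ as $\varepsilon\to0$. Then $b_\varepsilon f_0$ is admissible of degree less than $g$, and
\[ \alpha(b_\varepsilon f_0)=\alpha(f_0)-\alpha(p_\varepsilon)\;\longrightarrow\;\alpha(f_0)-\alpha(p)=\zz. \]
Thus $\zz$ is a limit of points of $W_{g-1}$, so $\zz\in\Theta$.
\end{proof}

\section{The degree of the theta function}\label{sec:degree}

It remains to find the leading term of $D$ and to see that $D$ has no repeated factor. Both features can be seen in a small example.

\begin{example}
Suppose that the only singularity is at $t=0$, with $R_1=\CC+t^3\CC[\![t]\!]$. This ring is not Gorenstein. The gaps are $1,2$, the partition is $(1,1)$, and the differentials are $dt/t^2$ and $dt/t^3$. Omitting the superscripts, we have
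\[ D=\det\begin{pmatrix}-z_1&1\\ \frac12z_1^2-z_2&-z_1\end{pmatrix}=\tfrac12z_1^2+z_2. \]
The leading term comes from the highest power of $z_1$ in each entry. The last variable occurs linearly, in one corner only, and this prevents $D$ from being a proper power. $\triangle$
\end{example}

In general we need one identity. For distinct nonnegative integers $v_1,\dots,v_n$, and with the convention $1/m!=0$ for $m<0$, we have
\begin{equation}\label{eq:vandermonde}
V(v_1,\dots,v_n):=\det\Big(\frac{1}{(v_i-k)!}\Big)_{\substack{1\leq i\leq n\\ 0\leq k<n}}=\frac{\prod_{i<i'}(v_{i'}-v_i)}{v_1!\cdots v_n!}\neq0.
\end{equation}
Indeed, $v!/(v-k)!=v(v-1)\cdots(v-k+1)$ is a monic polynomial of degree $k$ in $v$. So after multiplying row $i$ by $v_i!$, column operations give the Vandermonde matrix. For $n=0$ we put $V=1$.

We give the variable $z^j_i$ the \emph{weight} $w^j_i$, and we recall that $d_j=|\lambda_{P_j}|$.

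\begin{theorem}\label{thm:precise}
The determinant $D$ is the theta function of $C$. For each $j$, every monomial of $D$ has weight at most $d_j$ in the variables $\zz^j$, and
\[ D=\kappa\,(z^1_1)^{d_1}\cdots(z^h_1)^{d_h}+(\text{terms of smaller total degree}) \]
with $\kappa\neq0$. In particular, $\deg_{\zz^j}\theta=d_j$ and $\deg\theta=d_1+\dots+d_h$.
\end{theorem}

\begin{proof}
\emph{The leading term.} The coefficient of $s_j^n$ in $e^{-\xi_j}$ is homogeneous of weight $n$ and contains the term $(-z^j_1)^n/n!$. Also, $\omega^j_i$ begins with $s_j^{-w^j_i-1}dt$. So if the expansion of $f$ at $a_j$ begins with $c\,s_j^m$, then all monomials of $\Res_{a_j}(e^{-\xi_j}f\,\omega^j_i)$ have weight at most $w^j_i-m$, and the pure power of $z^j_1$ of this weight appears as
\begin{equation}\label{eq:entry}
c\,\frac{(-z^j_1)^{w^j_i-m}}{(w^j_i-m)!}.
\end{equation}
For $m>w^j_i$ the residue is zero, in agreement with our convention.

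At $a_j$, the polynomials $f^j_0,\dots,f^j_{\delta_j-1}$ have the orders $0,\dots,\delta_j-1$, and they share the initial coefficient $c_j=\prod_{l\neq j}(a_j-a_l)^{\delta_l}\neq0$. All the other polynomials in \eqref{eq:basis} have order $\delta_j$ there. Now expand $D$ as a sum over permutations. In each summand, the $\delta_j$ rows $(j,i)$ are matched with $\delta_j$ distinct columns. The orders of these columns at $a_j$ add up to at least $0+1+\dots+(\delta_j-1)$, with equality only if they are the columns $(j,k)$. No other row involves $\zz^j$. By \eqref{eq:size}, the summand therefore has weight at most $d_j$ in $\zz^j$, and it can reach $d_j$ for all $j$ only if it comes from the diagonal blocks of $M$.

The variables $z^j_1$ have weight one, and all the others have larger weight. Hence $\prod_j(z^j_1)^{d_j}$ is the only possible monomial of $D$ of degree at least $\sum_jd_j$. Its coefficient is found by replacing each entry of the diagonal blocks by its term \eqref{eq:entry}, which gives
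\begin{equation}\label{eq:kappa}
\kappa=\prod_{j=1}^h(-1)^{d_j}\,c_j^{\delta_j}\,V(w^j_1,\dots,w^j_{\delta_j}).
\end{equation}
This is nonzero by \eqref{eq:vandermonde}.

\emph{The multiplicity.} We now know that $D$ is not constant. Since $\Theta$ is irreducible, Proposition~\ref{prop:zeros} shows that $D$ is a scalar multiple of $\theta^r$ for some $r\geq1$. To get $r=1$, it suffices to show that $D$ has degree exactly one in the variable $y=z^1_{\delta_1}$.

By the weight bound on the entries, $y$ occurs only in the entry in row $(1,\delta_1)$ and column $(1,0)$, and that entry is $-c_1y$ plus terms free of $y$. Thus $D=\pm c_1yD'+D''$, where $D'$ is the complementary minor and neither $D'$ nor $D''$ involves $y$. The count above applies to $D'$ as well. The only change is that the first diagonal block now has $\delta_1-1$ rows, and its columns have the orders $1,\dots,\delta_1-1$ at $a_1$; these are still smaller than the order $\delta_1$ of all other columns. So the coefficient of $(z^1_1)^{d_1-w^1_{\delta_1}}\prod_{j\geq2}(z^j_1)^{d_j}$ in $D'$ is the product \eqref{eq:kappa} with its first factor replaced by
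\[ \pm\,c_1^{\delta_1-1}\,V(w^1_1-1,\dots,w^1_{\delta_1-1}-1). \]
By \eqref{eq:vandermonde} again, $D'\neq0$. Hence $\deg_yD=1$ and $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:precise} gives the degree, so only the bound is left. We use the standard estimate for the gaps $w_1<\dots<w_\delta$ of a numerical semigroup. The interval $[0,w_i]$ contains $i$ gaps and $w_i+1-i$ elements $x$ of the semigroup. For each such $x$ the number $w_i-x$ is a gap, since otherwise $w_i$ would be in the semigroup. Thus $w_i-(i-1)\leq i$. Summing over the gaps of all the singular points, we get
\[ \sum_{j=1}^h d_j\;\leq\;\sum_{j=1}^h\frac{\delta_j(\delta_j+1)}{2}\;=\;\frac{g(g+1)}{2}-\sum_{j<l}\delta_j\delta_l\;\leq\;\frac{g(g+1)}{2}. \]
Both inequalities are equalities if and only if $h=1$ and the gaps are $1,3,\dots,2g-1$. These are the gaps of $\langle2,2g+1\rangle$.
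\end{proof}

\begin{remark}
In \cite[Theorem 5.3]{ACL} one may use any basis of canonical differentials in which the element indexed by $(j,i)$ has a single pole, of order $w^j_i+1$, at $a_j$. Passing to such a basis replaces $z^j_i$ by a nonzero multiple of itself plus a combination of $z^j_1,\dots,z^j_{i-1}$. This raises no weights and only rescales $z^j_1$. So the weight bounds and the leading monomial of Theorem~\ref{thm:precise} hold in all these bases, and they are also unchanged by translations. Other monomials of $\theta$ may reach the degree $d_j$ in some of the groups $\zz^j$, as in Example~\ref{ex:cusps}, but never in all of them.
\end{remark}

\section{Further discussion on Schur polynomials and Wronskians}\label{sec:further}

We end with two specializations that link $D$ to the earlier work. Suppose first that $h=1$, $a_1=0$, and $R_1$ is generated by monomials. Omitting the superscripts, we have $\omega_i=t^{-w_i-1}dt$ and $f_k=t^k$. Define polynomials $\sigma_n$ by $\exp(\sum_{n\geq1}x_nt^n)=\sum_n\sigma_nt^n$, and substitute $x_{w_i}=-z_i$ for the gaps and $x_n=0$ for all other $n$. Then $D=\det(\sigma_{w_i-k})$, which is the Jacobi-Trudi determinant for the Schur polynomial of $\lambda_{P_1}$. This is the expression for $\theta$ known from \cite{BEL,ACL}.

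\begin{example}
For the semigroup $\langle4,5,6\rangle$ the gaps are $1,2,3,7$. The degree is $13-6=7$, and
\[ V(1,2,3,7)=\frac{240}{60480}=\frac1{252},\qquad V(0,1,2)=1. \]
Up to sign, these are the coefficients of $z_1^7$ and $z_4$ in $D$. They agree with the equation $z_1^7+\dots-252z_4$ computed in \cite{ACL}. $\triangle$
\end{example}

Now let $C$ be any curve as in Theorem~\ref{thm:main}. Consider the line on which $z^j_1=-x$ for all $j$ and the other coordinates vanish, so that $e^{-\xi_j}=e^{-a_jx}e^{xt}$. In the basis $1,t,\dots,t^{g-1}$, the entries of the matrix become
\[ e^{-a_jx}\,\frac{d^k}{dx^k}\Res_{a_j}(e^{xt}\omega^j_i). \]
Up to a constant and an exponential factor, the restriction of $\theta$ to this line is therefore the Wronskian of the $g$ functions $\Res_{a_j}(e^{xt}\omega^j_i)$. These are Wronskians of the kind studied in \cite{Wilson93,Wilson98}. Theorem~\ref{thm:precise} shows that this restriction already has the full degree of the theta divisor.

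\end{document}
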